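\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Fermion Masses and Mixings from Brane Splitting\\ in Intersecting D-brane Models}

\vspace{1cm}
{\bf Abstract}
\end{center}

We study the Yukawa couplings of supersymmetric Pati-Salam models on the $T^6/(Z_2\times Z_2)$ orientifold in which the left- and right-handed families are replicated on different tori. We show that the rank 1 property assigned to such models can be lost when the branes are split, because the anticommuting Chan-Paton matrices put non-factorizable signs into the cubic couplings. In the model of Dutta and Mimura, this gives the perturbation of the rank 1 matrix in closed form, without higher order terms. In a second model, with eight Higgs bidoublets, the cubic couplings have rank 3 and can reproduce any quark mass ratios and CKM matrix exactly. In a limit of small $SU(4)_c$ breaking, this model gives $m_em_\mu m_\tau=m_dm_sm_b$. If the type II seesaw mass matrix respects a reflection of the torus, it also gives sharp bounds on $\theta_{13}$ in terms of the fermion masses and $\theta_{23}$. The measured $\sin^2\theta_{13}$ lies near the middle of the allowed range.

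\newpage

\section{Introduction}

The pattern of quark and lepton masses and mixings has no explanation in the standard model. The charged fermion masses are hierarchical and the CKM (Cabibbo-Kobayashi-Maskawa) angles are small, while two of the three lepton mixing angles are large. Intersecting D-branes \cite{BDL} offer a framework for this problem, since the families arise from multiple intersections and the Yukawa couplings are calculable theta functions \cite{CIM}.

In many such models, the left- and right-handed families are replicated on different tori. The coupling on the six-torus is a product of one factor for each two-torus, and the Yukawa matrix has rank 1 in the simplest cases \cite{CIM}. Loops involving four-point couplings \cite{Abel} and D-brane instantons \cite{AG} have been proposed to raise the rank. Additional Higgs fields help only if they are replicated on both of the tori \cite{HKKT}.

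Dutta and Mimura \cite{DM} argued that an ``almost rank 1'' matrix is in fact what the data suggest. They attributed the perturbation to four-point terms in a Pati-Salam model of Ref.~\cite{CLL}, assumed its form, and obtained $V_{ub}V_{cb}\simeq(m_s/m_b)^2V_{us}$ and $U_{e3}\simeq0.05-0.15$. The perturbation itself was not calculated. The measured $U_{e3}$ is at the upper end of their range, and the two sides of the quark relation differ by a factor of about two with the present data \cite{PDG}.

Later work has concentrated on models with all the families on one torus \cite{CLMN}. The three-family supersymmetric Pati-Salam models of this type have been enumerated, and there are 33 of them \cite{HLS}. The survey in Ref.~\cite{SMLW} finds viable Yukawa textures in 17 models, which have 3, 6, 9 or 12 Higgs pairs, and it matches the CKM matrix precisely with nine or more pairs. Models with the families on different tori are set aside because of their rank.

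In this paper, we show that the rank obtained on the six-torus is not always the rank on the orbifold. A stack of branes which is moved away from the fixed points splits into two copies, and the Chan-Paton matrices which distinguish the copies on different tori anticommute. The cubic coupling then acquires signs which can double its rank. Brane splitting is needed in any case to break the Pati-Salam symmetry, so that no new field or interaction is involved. We use this effect to calculate the perturbation in the model of Ref.~\cite{DM}, to give masses to all three families in a closely related model, and to derive exact conditions on the lepton mixings.

The Chan-Paton matrices and the splitting are described in Ref.~\cite{CSU}, and their effect on the superpotential of the adjoint fields is well known \cite{Douglas,CSU}. The triangle areas for split branes were studied in another model in Ref.~\cite{CLS}, and Wilson lines which do not commute with an orbifold twist were studied for magnetized branes in Ref.~\cite{ACKO}. Non-commutativity also raises the rank in F-theory \cite{CCHV}. To our knowledge, the signs derived below and their effect on the rank have not been noticed.

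In section 2, we describe the two models. In section 3, we calculate the cubic couplings on the orbifold. The quark masses and mixings are studied in section 4 and the lepton mixings in section 5. Section 6 contains our conclusions.

\section{Pati-Salam models from intersecting D-branes}

We consider D6-branes in the type IIA orientifold on $T^6/(Z_2\times Z_2)$ without discrete torsion. The stacks $a$, $b$ and $c$ carry $U(4)_c$, $U(2)_L$ and $U(2)_R$. Their wrapping numbers $(n^r,l^r)$ are given in Table 1, where $l^r=m^r$ on the first two tori and $l^3=2\tilde m^3$ on the tilted third torus. Model I is the model of Ref.~\cite{DM}. Model II has the same $a$ and $b$ stacks. It belongs to the class enumerated in Refs.~\cite{CLL,HLS}, and we do not claim its wrapping numbers as new.

\begin{table}[tbp]
\centering
\begin{tabular}{|c|c||c||c|c|c||c|}\hline
model & stack & $N_\alpha$ & $(n^1,l^1)$ & $(n^2,l^2)$ & $(n^3,l^3)$ & $Q_\alpha$\\ \hline\hline
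both & $a$ & 8 & $(0,-1)$ & $(1,1)$ & $(1,1)$ & $(0,0,-1,-1)$\\
 & $b$ & 4 & $(3,1)$ & $(1,0)$ & $(1,-1)$ & $(-3,0,-1,0)$\\ \hline
 & $c$ & 4 & $(1,0)$ & $(1,4)$ & $(1,-1)$ & $(-1,-4,0,0)$\\
I & 1 & 4 & $(0,-1)$ & $(0,1)$ & $(2,0)$ & $(0,0,0,-2)$\\
 & 2 & 2 & $(0,-1)$ & $(1,0)$ & $(0,2)$ & $(0,0,-2,0)$\\ \hline
 & $c$ & 4 & $(1,-1)$ & $(-1,2)$ & $(1,-1)$ & $(1,-2,-1,-2)$\\
II & 1 & 4 & $(1,0)$ & $(1,0)$ & $(2,0)$ & $(-2,0,0,0)$\\
 & 2 & 4 & $(1,0)$ & $(0,-1)$ & $(0,2)$ & $(0,-2,0,0)$\\ \hline
\end{tabular}
\caption{Wrapping numbers and RR charges $Q=(-n^1n^2n^3,\,n^1l^2l^3,\,l^1n^2l^3,\,l^1l^2n^3)$. The stacks 1 and 2 carry hidden $USp(N_\alpha)$ groups.}
\end{table}

Let us check the consistency of model II. The tadpole condition is $\sum_\alpha N_\alpha Q_\alpha=-16\,(1,1,1,1)$ \cite{CLL,SMLW}, which can be read off from the table. The K-theory conditions hold because each $N_\alpha$ is a multiple of 4. When the ratios of the radii of the three tori are $3$, $1$ and $2$, the angles from the orientifold plane are
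\begin{equation}
a:\ \left(-\tfrac\pi4\cdot2,\tfrac\pi4,\tfrac\pi4\right),\quad
b:\ \left(\tfrac\pi4,0,-\tfrac\pi4\right),\quad
c:\ \left(-\arctan3,\ \pi-\arctan2,\ -\tfrac\pi4\right).
\end{equation}
Each set adds up to zero, since $\arctan2+\arctan3=3\pi/4$, and thus supersymmetry is preserved. The relative angles in the sectors $ab$, $bc$ and $ca$, taken in $[0,\pi)$, add up to $\pi$ within each sector and also on each torus. The cubic superpotential coupling of the three sectors is therefore allowed.

In both models we have $I_{ab}=I_{ca}=3$ and $I_{ab'}=I_{ac'}=0$. The left-handed matter $\psi$ in the $ab$ sector is triplicated on the first torus, and the right-handed matter $\psi^c$ in the $ca$ sector on the second. The stacks $b$ and $c$ coincide on the third torus. The Higgs bidoublets $H_{kl}$ have a label $k$ on the first torus and a label $l$ on the second, with multiplicities
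\begin{equation}
\big(|I_{bc}^{(1)}|,|I_{bc}^{(2)}|\big)=(1,4)\ \ \mbox{in model I},\qquad (4,2)\ \ \mbox{in model II}.
\end{equation}
The light doublets are linear combinations of these fields. As in Refs.~\cite{CLMN,SMLW}, we treat the vacuum expectation values $H^u_{kl}$ and $H^d_{kl}$ as free parameters.

Let $g_r$ be the orbifold element which reflects the two tori other than the $r$-th. The group acts projectively on the Chan-Paton indices \cite{CSU}. In a suitable basis,
\begin{equation}
\gamma_{g_r}\propto\sigma_r\otimes{\bf 1}_{N_\alpha/2}\,,
\end{equation}
where $\sigma_r$ are the Pauli matrices. This is the reason that the gauge group is $U(N_\alpha/2)$. The adjoint field which contains the position and the Wilson line on the $r$-th torus is even under $g_r$ and odd under the other two elements, so it is proportional to $\sigma_r$. Its expectation value $\zeta\sigma_r$ splits the stack into two copies, which have $\sigma_r=\pm1$ and sit at $\pm\zeta$. This is a flat direction which preserves the chiral spectrum \cite{CSU}.

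We start from branes which pass through the origin with no Wilson lines, and displace each stack on at most one torus. Different displacements for the quark and lepton parts of $a$ break $SU(4)_c$. Different displacements for the up and down parts of $c$ break $SU(2)_R$.

\section{Yukawa couplings}

We first recall the couplings on the covering torus. If the three intersection numbers on a two-torus are pairwise coprime, its contribution is \cite{CIM}
\begin{equation}
e^{\pi iN\tau\varepsilon^2+2\pi i\varepsilon\phi}\,F_N[\delta](z),\qquad
F_N[\delta](z)=\sum_{\rho\in{\bf Z}+\delta}e^{\pi iN\tau\rho^2+2\pi i\rho z}.
\label{cover}
\end{equation}
Here $N=|I_{ab}I_{bc}I_{ca}|$, $\tau$ is the complexified K\"ahler modulus, and $\delta$ is the sum of the three intersection labels, each divided by its intersection number. The shift $\varepsilon$ and the Wilson line $\phi$ are combined in $z=\phi+N\tau\varepsilon$, which is linear in the displacements of the three stacks. The prefactor is independent of the labels and even in $z$.

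The third torus and the tree level normalization of the fields give another factor independent of the labels. Dropping these factors, the covering coupling of $\psi_i\psi^c_jH_{kl}$ is $x_{ik}(z)\,y_{jl}(w)$, where $z$ and $w$ are the arguments on the first and second tori.

To describe the matrices $x$ and $y$, we define $\Theta^{(n)}_j(u)=F_n[j/n](nu)$ and the $n\times(n+1)$ matrix
\begin{equation}
K^{(n)}_{ik}(z)=F_{n(n+1)}\!\left[\tfrac in-\tfrac k{n+1}\right](z).
\end{equation}
With the modulus of the appropriate torus in each factor, we have
\begin{equation}
\begin{array}{lll}
\mbox{model I}: & x(z)=\Theta^{(3)}(z/3), & y(w)=K^{(3)}(w),\\[1mm]
\mbox{model II}: & x(z)=K^{(3)}(z), & y(w)=K^{(2)}(w)^T.
\end{array}
\end{equation}
The covering formula thus gives rank at most 1 in model I and at most 2 in model II.

We will use the standard product formula (see Ref.~\cite{CIM2})
\begin{equation}
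\sum_kK^{(n)}_{ik}(z)\,\Theta^{(n+1)}_k(u)=
\Theta^{(n)}_i\!\left(u+\tfrac{z}{n(n+1)}\right)\Theta^{(1)}\!\left(u-\tfrac z{n+1}\right).
\label{product}
\end{equation}
It follows by writing the two summation variables on the right as $M+\rho$ and $M-n\rho$. The $n$ functions on the right are linearly independent, and $\Theta^{(1)}$ has a simple zero at $u_0=(1+\tau)/2$. For $n\geq2$, the $\Theta^{(n)}_j$ have no common zero. Therefore,
\begin{equation}
{\rm rank}\,K^{(n)}(z)=n,\qquad
\ker K^{(n)}(z)={\bf C}\,\Theta^{(n+1)}\!\left(u_0+\tfrac z{n+1}\right).
\label{kernel}
\end{equation}

Let $R$ be the reflection $j\to-j$ of the intersection labels. From the definitions and the quasi-periodicity of the theta functions,
\begin{equation}
x(-z)=R\,x(z)R,\quad y(-w)=R\,y(w)R,\quad
R\,\Theta^{(n)}(u_0)=(-1)^n\Theta^{(n)}(u_0).
\label{reflect}
\end{equation}
It is convenient to use orthonormal eigenstates of $R$. Two of the three families are even, and the third is the odd state $e_o=(0,1,-1)/\sqrt2$. Four Higgs labels give three even states and one odd state, while for one or two labels all states are even. We denote the parities of the labels $i,j,k,l$ by $p,\bar p,q,\bar q\in\{0,1\}$. Then $x_{ik}(z)$ is an even or odd function according to $p+q$, and $y_{jl}(w)$ according to $\bar p+\bar q$.

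Now let us perform the orbifold projection. In the covering theory, each field is a $2\times2$ matrix $\lambda$ in the space of the Pauli matrices. The element $g$ reflects the labels and sends $\lambda$ to $\eta(g)\gamma_g\lambda\gamma_g^{-1}$, where the sign $\eta(g)$ depends on the sector \cite{CSU}. The invariance of the cubic coupling requires $\eta_{ab}\eta_{bc}\eta_{ca}=1$. We can thus remove all three signs by the replacements $\gamma_g\to\eta_{ab}(g)\gamma_g$ on $b$ and $\gamma_g\to\eta_{ca}(g)\gamma_g$ on $c$. Each replacement is a change of the Chan-Paton basis by a Pauli matrix.

Since $g_2$ reflects the first torus and $g_1$ the second, the invariant states are
\begin{equation}
\psi_i\,\sigma_1^{\,p},\qquad H_{kl}\,\sigma_1^{\,q}\sigma_2^{\,\bar q},\qquad \psi^c_j\,\sigma_2^{\,\bar p}.
\label{states}
\end{equation}
There is one state for each label, in agreement with the known spectrum.

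Suppose that one stack of the triangle is displaced on the first torus and another on the second. The disc amplitude is a sum over the copies of these stacks. For the first stack, this sum inserts the matrix $x_{ik}(z\sigma_1)=x_{ik}(z)\sigma_1^{p+q}$ on the part of the boundary which lies on that stack. For the second, it inserts $y_{jl}(w)\sigma_2^{\bar p+\bar q}$. The prefactor in Eq.~(\ref{cover}) is the same for both copies. The Yukawa matrix is therefore
\begin{equation}
Y_{ij}=\sum_{k,l}s\;x_{ik}(z)\,y_{jl}(w)\,H_{kl},\qquad
s=\tfrac12{\rm Tr}\left[S_a\,\sigma_1^{p}\,S_b\,\sigma_1^{q}\sigma_2^{\bar q}\,S_c\,\sigma_2^{\bar p}\right],
\label{main}
\end{equation}
where $S_\alpha$ is $\sigma_1^{p+q}$, $\sigma_2^{\bar p+\bar q}$ or $1$ for a stack displaced on the first torus, on the second, or not at all. Using $\sigma_1\sigma_2=-\sigma_2\sigma_1$, we obtain the signs in Table 2. The cases with fewer displacements are included by setting $z=0$ or $w=0$.

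\begin{table}[tbp]
\centering
\begin{tabular}{|c|c||c|}\hline
first torus & second torus & $s$\\ \hline\hline
$a$ & $c$ & $1$\\
$b$ & $a$ or $c$ & $1$\\
$a$ & $b$ & $(-1)^{q(\bar p+\bar q)}$\\
$c$ & $a$ & $(-1)^{(p+q)\bar q}$\\
$c$ & $b$ & $(-1)^{q(\bar p+\bar q)+(p+q)\bar p}$\\ \hline
\end{tabular}
\caption{The sign in Eq.~(\ref{main}) for each choice of the displaced stacks.}
\end{table}

In the last three cases the sign ties the labels on the two tori together, and the coupling is no longer a product. This can be seen geometrically in model I when only $c$ is displaced. The copy at $+z$ has $\sigma_1=+1$. The even right-handed families and the even Higgs fields connect it to the $\sigma_1=+1$ components of $a$ and $b$, while the odd ones connect it to the $\sigma_1=-1$ components. The left-handed fields on these two components are images of each other under $g_2$, which reflects their labels. The even right-handed families thus couple to $x_i(z)$ and the odd one to $x_{-i}(z)$.

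There is a limit to this effect, even if several stacks are displaced on the same torus. The matrix $\psi$ in Eq.~(\ref{states}) commutes with $\sigma_1$, and its components with $\sigma_1=+1$ and $-1$ are $\psi$ and $R\psi$. On these components the argument of $x$ is $(z_a+z_b)\pm z_c$ and $-(z_a+z_b)\pm z_c$ respectively, where $z_\alpha$ is the contribution of the stack $\alpha$. By Eq.~(\ref{reflect}), the left-handed label enters only through the columns of the two matrices $x(z_a+z_b\pm z_c)$. The same argument applies to the right-handed label, and we find
\begin{equation}
{\rm rank}\,Y\leq2\min\big(|I_{bc}^{(1)}|,|I_{bc}^{(2)}|\big).
\label{bound}
\end{equation}
This is twice the bound on the covering torus \cite{HKKT}. It allows rank 2 in model I and rank 3 in model II. We will see that both are attained.

\section{Properties of the quark mixings}

The masses and the left-handed rotations are determined by $h=YY^\dagger$, which is the Gram matrix of the rows of $Y$. We will find all the matrices $h$ which the two models can produce. The overall scale in each sector involves the dropped prefactor and $\tan\beta$, and we do not calculate it.

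Let us begin with model I. We displace the up and down parts of $c$ on the first torus, with arguments $z_u$ and $z_d$, and displace $a$ on the second torus. Since $q=0$, the sign is $(-1)^{p\bar q}$, and Eq.~(\ref{main}) becomes
\begin{equation}
Y_f=x(z_f)\,y_+^T+x(-z_f)\,y_-^T\qquad(f=u,d).
\label{modelI}
\end{equation}
The vectors $y_+$ and $y_-$ are the sums of $y_{jl}(w)H^f_l$ over the even and the odd Higgs fields. Writing $x=x_e+x_o$ for the even and odd parts, we have
\begin{equation}
Y_f=x(z_f)\,(y_++y_-)^T-2\,x_o(z_f)\,y_-^T,\qquad x_o=\frac{x_1-x_2}{\sqrt2}\,e_o\,.
\label{almost}
\end{equation}

The first term is the usual rank 1 matrix. The second is the perturbation, and it points along a single fixed direction in the space of the left-handed families. Dominance of one direction was an assumption in Ref.~\cite{DM}. Here it is derived, and the direction is $e_o$. The two non-zero masses satisfy
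\begin{equation}
m_2m_3=2\,|x_e|\,|x_o|\,|y_+\wedge y_-|\,.
\end{equation}
Since $x_o$ vanishes linearly at $z_f=0$, a small splitting gives $m_2/m_3=O(z_f)$ for a generic Higgs direction.

The massive left-handed states span the plane of $x_e(z_f)$ and $e_o$. The massless state is the even vector orthogonal to $x_e(z_f)$, whatever the Higgs direction is. Taking the overlap of the two massless states, we obtain
\begin{equation}
|V_{us}|^2+|V_{ub}|^2=\frac{|\varrho(z_u)-\varrho(z_d)|^2}{\big(1+|\varrho(z_u)|^2\big)\big(1+|\varrho(z_d)|^2\big)}\,,\qquad
\varrho=\frac{x_1+x_2}{\sqrt2\,x_0}\,.
\label{cabibbo}
\end{equation}
The Cabibbo angle is thus fixed by the geometry alone. The function $\varrho$ is a non-constant elliptic function of $z/3$, so it takes every value. Any value of Eq.~(\ref{cabibbo}) between 0 and 1 can be obtained while avoiding the isolated zeros of $x_e$ and $x_o$.

The remaining parameters are fixed by the Higgs fields. For generic $w$, the kernel of $y(w)$ in Eq.~(\ref{kernel}) is neither even nor odd. Then $y_+$ is an arbitrary vector, and $y_-$ is an arbitrary multiple of a fixed non-zero vector. Their Gram matrix is arbitrary, so $h_f$ is any positive matrix on the plane of $x_e(z_f)$ and $e_o$. Two pairs of planes in ${\bf C}^3$ are unitarily equivalent when their normals have the same absolute overlap, which here is $|V_{ud}|$. Model I can therefore reproduce $m_c/m_t$, $m_s/m_b$ and all four CKM parameters exactly. By Eq.~(\ref{bound}), its first family remains massless at cubic order.

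Next, let us consider model II. We displace $b$ on the second torus with argument $w$. The up part of $c$ and the lepton part of $a$ are displaced on the first torus with arguments $z_u$ and $z$. The quark part of $a$ and the down part of $c$ stay at the origin.

Since $\bar q=0$, the sign for the up-type quarks is $(-1)^{p\bar p}$. The same holds for the down-type quarks, because $x_{ik}(0)$ vanishes unless $p=q$. Setting $z_d=0$, we have for both sectors
\begin{equation}
(Y_f)_{ij}=\sum_l\big(x(z_f)H^f\big)_{il}\;y_{jl}\big((-1)^pw\big).
\label{modelII}
\end{equation}
The $3\times2$ matrix $x(z_f)H^f$ is arbitrary, because $x$ has rank 3. By Eq.~(\ref{kernel}), the columns of $y(w)$ span the plane
\begin{equation}
P=\{v\in{\bf C}^3:\ n\cdot v=0\},\qquad n=\Theta^{(3)}(u_0+w/3),
\end{equation}
and those of $y(-w)$ span $RP$. Thus, the two even rows of $Y_f$ are arbitrary vectors in $P$, and the odd row is an arbitrary vector in $RP$. The covering formula would have put all three rows in $P$.

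The angle $\chi$ between the two planes is given by the even and odd parts of $n$,
\begin{equation}
\cos\chi=\frac{\big|\,|n_e|^2-|n_o|^2\big|}{|n_e|^2+|n_o|^2}\,.
\end{equation}
The vector $n$ is odd at $w=0$ and even at $w=-3u_0$. Along a path between these points $|n_e|^2-|n_o|^2$ changes sign, so $\chi$ takes every value from $0$ to $\pi/2$.

Let $h$ be positive definite, and let $h_+$ be its even $2\times2$ block. The distance $D$ of the odd row from the plane of the even rows is given by
\begin{equation}
D^2=\frac{\det h}{\det h_+}=\frac1{(h^{-1})_{oo}}\,,
\label{distance}
\end{equation}
and the length of the odd row is $\sqrt{h_{oo}}$. A vector in $RP$ makes an angle of at most $\chi$ with $P$. We therefore need
\begin{equation}
h_{oo}\,(h^{-1})_{oo}\,\sin^2\chi\geq1\,.
\label{criterion}
\end{equation}

This condition is also sufficient. Take any three vectors with Gram matrix $h$. By Eq.~(\ref{criterion}), there is a vector $v\in RP$ with length $\sqrt{h_{oo}}$ and distance $D$ from $P$. There is a unitary transformation which maps the plane of the two even vectors to $P$, and maps the parallel and normal components of the odd vector to those of $v$. The transformed vectors are the rows of a matrix of the form (\ref{modelII}).

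The Cauchy-Schwarz inequality gives $h_{oo}(h^{-1})_{oo}\geq1$ for every $h$. Hence, at $\chi=\pi/2$ all positive definite $h_u$ and $h_d$ are allowed. We conclude that the cubic couplings of model II reproduce any quark mass ratios and any CKM matrix exactly, including the phase. This holds for all values of the K\"ahler moduli, with a suitable $w$.

The value $\chi=\pi/2$ is not a tuning which the data require. If $e_o$ has components $O_i$ in the mass basis, then $h_{oo}(h^{-1})_{oo}\geq|O_1O_3|^2m_3^2/m_1^2$, so it is enough that $\sin\chi\geq m_1/(m_3|O_1O_3|)$. Conversely, $m_1\leq D\leq m_3\sin\chi$, and a small splitting of $b$ forces the first family to be light.

\section{Neutrino mixings and quark-lepton relations}

Following Ref.~\cite{DM}, we assume that the type II seesaw term dominates the light neutrino mass matrix. We further assume that this matrix is invariant under the reflection $R$ of the left-handed families. Then $e_o$ is a mass eigenstate, and we identify it with $\nu_3$. This assumption is similar to the $\mu$-$\tau$ symmetry \cite{FN}, although $R$ acts on the intersections rather than on the charged-lepton mass eigenstates. We do not derive the Majorana term. Its even block is left arbitrary, so the solar angle, the CP phases and the neutrino masses are free.

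The third column $|U_{\alpha3}|$ of the lepton mixing matrix consists of the components of $e_o$ along the eigenvectors of $h_e$. In model I, the charged-lepton matrix has the form (\ref{modelI}) with $z_f=z_d$. The electron is massless and even, and thus $U_{e3}=0$ exactly, while the other two angles are generically large. This gives a geometrical origin of the leading order pattern in Ref.~\cite{DM}.

In model II the electron is massive, and we obtain a quantitative result. From the third row of Table 2,
\begin{equation}
Y_d=x(0)\,\hat H,\qquad Y_e=x(z)\,\hat H,\qquad
\hat H_{kj}=\sum_lH^d_{kl}\,y_{jl}\big((-1)^qw\big).
\end{equation}
The Higgs direction $\kappa=\Theta^{(4)}(u_0)$ is even, and it decouples from the quarks since $x(0)\kappa=0$. It does couple to the leptons. Eqs.~(\ref{product}) and (\ref{reflect}) give
\begin{equation}
x(z)\,\kappa=\Theta^{(3)}\!\left(u_0+\tfrac z{12}\right)\Theta^{(1)}\!\left(u_0-\tfrac z4\right)
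=Cz\,\big(e_o+O(z)\big),\qquad C\neq0 .
\end{equation}

Let $B$ be a right inverse of $x(0)$ which preserves the parity. Any Higgs direction can be written as $H^d=BH_0+\kappa\lambda^T/(Cz)$. Then $\hat H=BY_d+\kappa v^T/(Cz)$, where $v=y(w)\lambda$ is an arbitrary vector in $P$. We obtain
\begin{equation}
Y_e=M\,(Y_d+\xi\,v^T),\qquad M=x(z)B=1+O(z),\qquad \xi=e_o+O(z).
\label{finite}
\end{equation}
The prefactor in Eq.~(\ref{cover}) is $1+O(|z|^2)$ and can be included in $M$.

We consider the limit of small $SU(4)_c$ breaking, $z\to0$, with $H_0$ and $\lambda$ fixed. The light down-type Higgs is then mostly along $\kappa$, and the bottom and tau Yukawa couplings are suppressed by $z$, as is appropriate for a moderate $\tan\beta$. In this limit,
\begin{equation}
Y_e=Y_d+e_o\,v^T,\qquad v\in P\,.
\label{limit}
\end{equation}
Only the odd row is changed, and the change is a combination of the even rows. Therefore, $h_e$ and $h_d$ have the same even block $h_+$ and the same determinant,
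\begin{equation}
m_em_\mu m_\tau=m_dm_sm_b\,.
\label{det}
\end{equation}
This is the determinant relation of the Georgi-Jarlskog texture \cite{GJ}, obtained here with no texture zeros or Clebsch-Gordan factors.

Let us see what the common block implies. By Cramer's rule, $\det(h_+-t)=\det(h-t)\,[(h-t)^{-1}]_{oo}$. We evaluate this in the two mass bases, as in the eigenvector-eigenvalue identity \cite{DPTZ}:
\begin{equation}
G(t)\equiv\sum_{\alpha=e,\mu,\tau}|U_{\alpha3}|^2\prod_{\beta\neq\alpha}(m_\beta^2-t)
=\sum_{i=d,s,b}|O_i|^2\prod_{j\neq i}(m_j^2-t),
\label{identity}
\end{equation}
where $O_i$ are the components of $e_o$ in the down-type mass basis. Setting $t=m_i^2$, we find
\begin{equation}
|O_i|^2=\frac{G(m_i^2)}{\prod_{j\neq i}(m_j^2-m_i^2)}\geq0\qquad(i=d,s,b).
\label{positive}
\end{equation}

There are no other constraints at $\chi=\pi/2$. Suppose that non-zero, non-degenerate masses and a unit vector $|U_{\alpha3}|$ satisfy Eq.~(\ref{det}), and that the three ratios in Eq.~(\ref{positive}) are non-negative. These ratios add up to 1 by Lagrange interpolation, because $G$ is a monic quadratic. We can thus choose $h_d$ and $h_e$ with the given eigenvalues and with components $O_i$ and $U_{\alpha3}$ of $e_o$. Their even blocks have the same characteristic polynomial $G$, and an even unitary rotation makes them equal.

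By section 4, there is a $Y_d$ which gives this $h_d$. We choose $v\in P$ such that the odd row of $Y_e$ has the required inner products with the two even rows. Its distance from $P$ is already correct by Eqs.~(\ref{distance}) and (\ref{det}), and so $Y_eY_e^\dagger=h_e$. The matrix $h_u$ is still arbitrary, so that any up-type mass ratios and CKM matrix can be obtained at the same time.

For $m_e<m_d<m_s<m_\mu$, we divide the first two conditions in Eq.~(\ref{positive}) by $\prod_\alpha(m_\alpha^2-m_i^2)<0$. They become
\begin{equation}
T(m_d)\leq\tan^2\theta_{13}\leq T(m_s),
\label{window}
\end{equation}
\begin{equation}
T(m)=(m^2-m_e^2)\left(\frac{\sin^2\theta_{23}}{m_\mu^2-m^2}+\frac{\cos^2\theta_{23}}{m_\tau^2-m^2}\right).
\end{equation}
The third condition, $G(m_b^2)\geq0$, is automatic for $m_b\geq m_\tau$. Otherwise it bounds the atmospheric angle, approximately as $1-|U_{\tau3}|^2\leq m_b^2/m_\tau^2$. We also obtain an exact sum rule by setting $t=0$ in Eq.~(\ref{identity}) and using Eq.~(\ref{det}),
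\begin{equation}
\sum_\alpha\frac{|U_{\alpha3}|^2}{m_\alpha^2}=\sum_i\frac{|O_i|^2}{m_i^2}\,.
\end{equation}
When the first family dominates both sums, this gives $|U_{e3}|\simeq(m_e/m_d)\,|O_d|$. The angle $\theta_{13}$ is thus suppressed even for a generic orientation of $e_o$, because the electron is lighter than the down quark.

These results should be compared with the minimal $SO(10)$ model with type II seesaw, where the neutrino mass matrix is proportional to $M_d-M_e$ and a sizable $\theta_{13}$ is known to follow \cite{SO10}. Here the difference has rank 1 for a geometrical reason, and the bounds do not involve the neutrino masses.

The bounds are stable at small finite $z$, despite the mass hierarchies. Eq.~(\ref{positive}) holds exactly for $Y'=Y_d+\xi v^T$, with $e_o$ replaced by the unit vector along $\xi$. By the min-max principle, the factor $M$ in Eq.~(\ref{finite}) changes each mass by a relative amount $O(z)$. Let $u$ and $u'$ be eigenvectors of $h_e=MY'Y'^\dagger M^\dagger$ and $Y'Y'^\dagger$, with eigenvalues $m^2$ and $m'^2$. Then $m'^2\,u'^\dagger M^\dagger u=m^2\,u'^\dagger M^{-1}u$, and
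\begin{equation}
|u'^\dagger u|\leq O(z)\,\frac{m^2+m'^2}{|m^2-m'^2|}\,.
\end{equation}
The mixing angles therefore also change only by $O(z)$.

Let us compare with the data. We use $m_s/m_d=20$, $m_b/m_s=54$, $m_\mu/m_e=206.8$ and $m_\tau/m_\mu=16.82$ \cite{PDG}, neglecting the family dependence of the running. Eq.~(\ref{det}) fixes the relative normalization at the string scale,
\begin{equation}
\frac{m_b}{m_\tau}=\left(\frac{54^2\times20}{206.8\times16.82^2}\right)^{1/3}\simeq1.00\,,\qquad
\frac{m_s}{m_\mu}\simeq\frac{m_e}{m_d}\simeq0.31\,.
\end{equation}
The determinant relation thus amounts to the usual $b$-$\tau$ unification, whose validity depends on the threshold corrections. The ratio $m_s/m_\mu$ scales only as $(m_s/m_b)^{1/3}$, and it is not very sensitive to the neglected running. For $\sin^2\theta_{23}=0.47$ \cite{NuFIT}, Eq.~(\ref{window}) gives
\begin{equation}
1.0\times10^{-4}\leq\sin^2\theta_{13}\leq0.048\,.
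\end{equation}
The measured value $\sin^2\theta_{13}=0.022$ \cite{NuFIT} is near the middle of this range. It corresponds to
\begin{equation}
\big(|O_d|,|O_s|,|O_b|\big)\simeq(0.48,\ 0.51,\ 0.72),
\end{equation}
so that all three conditions in Eq.~(\ref{positive}) hold and no component needs to be small.

The range is wider than the estimate of Ref.~\cite{DM}. That estimate was obtained by taking a charged-lepton angle between one third of the Cabibbo angle and the Cabibbo angle itself. Eq.~(\ref{window}) is instead the full range which the calculated couplings allow in the limit (\ref{limit}).

\section{Conclusion}

We have calculated the cubic Yukawa couplings of split D6-branes on the $T^6/(Z_2\times Z_2)$ orientifold, for families replicated on different tori. The Chan-Paton trace gives signs which are absent on the covering torus, and the rank can be up to twice as large.

In the model of Ref.~\cite{DM}, the splitting which breaks $SU(2)_R$ produces the almost rank 1 matrix (\ref{almost}). The Cabibbo angle is given by Eq.~(\ref{cabibbo}), and the masses of the two heavy quark families and the whole CKM matrix can be reproduced. In the model with eight bidoublets, all three families are massive at cubic order, and any quark mass ratios and mixings can be obtained. In the limit of small $SU(4)_c$ breaking which we considered, the charged-lepton masses and the mixings are subject to Eqs.~(\ref{det}) and (\ref{positive}) and to no other condition. Models with the families on different tori should therefore not be excluded on the basis of the covering formula.

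Our results hold at disc level, with the tree level K\"ahler metric. The direction of the light Higgs doublets is an input, and thus the CKM matrix is reproduced rather than predicted. The bounds on $\theta_{13}$ also rely on the reflection symmetry of the neutrino mass matrix. We have not addressed the stabilization of the brane positions, the $\mu$-term, or the decoupling of the exotic matter. A calculation of the Higgs direction would fix $O_d$, and would turn Eq.~(\ref{window}) into a definite value of $\theta_{13}$.

\end{document}
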